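\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathrm Q}\newcommand{\R}{\mathrm R}\newcommand{\Sy}{\mathrm S}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}\newcommand{\1}{\mathbf 1}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Halmos}{\mbox{}\hfill\rule{2mm}{2mm}}
\renewcommand{\phi}{\varphi}\renewcommand{\epsilon}{\varepsilon}

\title{Kanter's concentration bound for intervals of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kanter's sharp Bessel function bound for sums of independent symmetric random vectors from one ball of radius $t$ to unions of $m$ such balls. The extension holds if the expected number $\lambda$ of summands of norm at least $t$ is at least $m^2$. It fails for $m\ge2$ and $\lambda=m-1,m+1,\dots,m^2-1$, where the Erd\H os--Kleitman bound is shown to be optimal. For the underlying problem of Mattner \& Roos on $\ell$-point intervals we obtain an exact formula if $\ell=1$ or $\lambda\ge C\ell$, and we describe the extremal laws for all $\ell$ once $\lambda$ exceeds an absolute constant.
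\end{abstract}

\section{Introduction}

The aim of this paper is to carry Kanter's (1976) optimal concentration bound over from two-point intervals to intervals of any length.

For $p\in[0,1]^n$, with $n$ arbitrary, put $|p|:=\sum p_j$. Let $\Q_p$ be the law of $\sum Y_j$, where the $Y_j$ are independent, $\{-1,0,1\}$-valued, and $\P(Y_j=1)=\P(Y_j=-1)=p_j/2$. We study
\begin{equation}\label{G}
G_\ell(\lambda):=\sup\big\{\Q_p(\{x+1,\dots,x+\ell\}):x\in\Z,\ |p|=\lambda\big\}\qquad(\ell\in\N,\ \lambda>0).
\end{equation}
Let $\R_j$ be the law of a sum of $j$ independent random signs. Let $\Sy_\lambda$ be the symmetrized Poisson law of variance $\lambda$, the limit of $\Q_{(\lambda/n,\dots,\lambda/n)}$. With the modified Bessel functions $\mathrm I_i$, put
\[
\psi_m(j):=\R_j(\{1-m,\dots,m\}),\qquad
H_m(\lambda):=\Sy_\lambda(\{1-m,\dots,m\})=\e^{-\lambda}\sum_{i=1-m}^m\mathrm I_i(\lambda).
\]
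Thus $2^j\psi_m(j)$ is the sum of the $m$ largest binomial coefficients of order $j$, the bound of Erd\H os (1945) and Kleitman (1970) in the Littlewood--Offord problem.

Kanter's Lemma 4.3, which is the main theorem of Mattner \& Roos (2007), says that $G_2=H_1$ and that the supremum is not attained. Mattner \& Roos (2007, Section 2.2) posed the problem of computing $G_\ell$ for $\ell\ne2$. Mattner (2008, Remark after Theorem 2.4) asked again for sharp bounds when $\ell=2m\ge4$. Our main result is the following.

\subsection{Theorem}\label{T1}
{\sl Let $m\ge2$.

{\rm(a)} If $\lambda\ge m^2$, then $G_{2m}(\lambda)=H_m(\lambda)$, and the supremum in \eqref{G} is not attained.

{\rm(b)} If $\lambda\in\{m-1,m+1,m+3,\dots,m^2-1\}$, then $G_{2m}(\lambda)=\psi_m(\lambda)>H_m(\lambda)$.}

\subsection{Corollary}\label{C1}
{\sl Let $X_1,\dots,X_n$ be independent symmetric random vectors in a finite-dimensional seminormed space. Let $t>0$ and $\sum_j\P(\|X_j\|\ge t)\ge\lambda$. Let $A$ be a union of $m\ge2$ Borel sets, in each of which all distances are less than $2t$. Then
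\[
\P\Big(\sum_{j=1}^nX_j\in A\Big)\ \begin{cases}<H_m(\lambda)&\text{if }\lambda\ge m^2,\\ \le\psi_m(\lambda)&\text{if }\lambda\in\{m-1,m+1,\dots,m^2-1\},\end{cases}
\]
and both bounds are optimal.}

\medskip
By (b), the threshold $m^2$ in (a) can not be replaced by $m^2-1$. Applying Kanter's theorem $m$ times yields only the bound $mH_1(\lambda)$. At $\lambda=m^2\to\infty$ this tends to $0.797\ldots$, whereas $H_m(m^2)\to0.682\ldots$.

For general $\ell$ and $\lambda$, further laws compete. By a \emph{pair} we mean $(k,n)$ with $k\in\N_0$, $n\in\N\cup\{\infty\}$, $k\le\lambda\le n$ and $k<n$. We put $\alpha:=(\lambda-k)/(n-k)$, read as $0$ if $n=\infty$. Let $G_\ell(\lambda;k,n)$ be the largest probability of an $\ell$-point interval under
\[
\R_k*\Q_\alpha^{*(n-k)}\quad(n<\infty),\qquad\qquad \R_k*\Sy_{\lambda-k}\quad(n=\infty).
\]
The best interval is centred at $\frac12$ for even $\ell$, and at $0$ or $1$ for odd $\ell$. As recalled in Section \ref{S2}, a theorem of Hoeffding gives
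\begin{equation}\label{red}
G_\ell(\lambda)=\max_{(k,n)}G_\ell(\lambda;k,n),
\end{equation}
so the task is to find the best pair. Put $\Lambda_m:=m+1+2\Z$. Let $\lambda_-$ and $\lambda_+$ arise by rounding $\lambda$ down and up, to $\Lambda_{\ell/2}$ if $\ell$ is even and to $\Z$ if $\ell$ is odd.

\subsection{Theorem}\label{T2}
{\sl There are absolute constants $C$ and $\lambda_0$ such that the following holds.

{\rm(a)} For $\ell=1$ and every $\lambda>0$,
\begin{equation}\label{three}
G_\ell(\lambda)=\max\big\{G_\ell(\lambda;0,\infty),\ G_\ell(\lambda;\lambda_-,\infty),\ G_\ell(\lambda;0,\lambda_+)\big\}.
\end{equation}

{\rm(b)} Formula \eqref{three} holds for all $\ell\in\N$ and $\lambda\ge C\ell$. For odd $\ell$, its first term may then be dropped.

{\rm(c)} For all $\ell\in\N$ and $\lambda\ge\lambda_0$, the maximum in \eqref{red} is attained at $(0,\infty)$ or at a pair with $\min(\lambda-k,n-\lambda)<2$.}

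\medskip
One might hope that \eqref{three} always holds. Remark \ref{R1} disproves this and shows that infinitely many types of pairs occur. Remark \ref{R2} shows that the hypothesis $\lambda\ge\lambda_0$ in (c) can not be omitted either. We do not compute $C$ and $\lambda_0$. For $\lambda<\lambda_0$, where only finitely many $\ell$ are nontrivial, we do not identify the best pair outside the cases stated above.

The closest earlier work fixes a parameter for each summand, rather than their sum. This applies to the reduction of Mattner (2008) used for Corollary \ref{C1}, and to the sharp Kolmogorov--Rogozin inequality of Ju\v skevi\v cius (2022). For $\ell=1$, Baillon, Cominetti \& Vaisman (2016) give a related Bessel function bound for Bernoulli convolutions, which include the translates of those $\Q_p$ with all $p_j\le\frac12$. From Mattner \& Roos (2007) we take the use of Hoeffding's theorem and of convexity in the number of coordinates equal to $1$. Their Fourier kernel changes sign when $m\ge2$. We replace it by a majorant of $\psi_m$ that is affine in $1/(j+c)$.

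\section{Shifted binomial and shifted Poisson distributions}\label{S2}

Call $N$ \emph{admissible} if it is a finite sum of independent Bernoulli and Poisson variables. Let $N_{k,n}-k$ have the law $\Bin(n-k,\alpha)$ if $n<\infty$, and the Poisson law of mean $\lambda-k$ if $n=\infty$. Put $\Pi:=N_{0,\infty}$. If $k=\lambda$ or $n=\lambda$, then $N_{k,n}$ is constant, and in the proofs we represent it by the pair $(\lambda,\infty)$. For a parity class $\Lambda\subset\Z$, let $j^*$ be the least element of $\Lambda$ with $j^*\ge j$, and let $\chi:=\1_\Lambda-\1_{\Z\setminus\Lambda}$.

We have $\Q_p=\E\,\R_N$, where $N$ is a sum of independent Bernoulli variables with parameters $p_j$. Put $m:=\lceil\ell/2\rceil$ and $\psi_0:=0$. An $\ell$-point interval $I$ contains $m$ points of one parity class $\Lambda$ and $\ell-m$ points of the other. Hence $\R_j(I)\le\psi(j)$ for all $j$, where
\[
\psi:=\psi_m\1_\Lambda+\psi_{\ell-m}\1_{\Z\setminus\Lambda}.
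\]
Equality holds for all $j$ if $I$ is suitably centred at $0$, $\frac12$ or $1$. For even $\ell$ we have $\psi=\psi_m$ and always take $\Lambda=\Lambda_m$. For odd $\ell$ there are two choices of $\Lambda$. Thus $G_\ell(\lambda;k,n)=\max_\Lambda\E\psi(N_{k,n})$.

By Hoeffding (1956, Corollary 2.1), the maximum of $\E\psi(N)$ over $p\in[0,1]^n$ with $|p|=\lambda$ is attained at a point whose coordinates take at most one value other than $0$ and $1$. Since $N_{k,n}\to N_{k,\infty}$ in law, this gives \eqref{red}. A pair attaining the maximum, with a best $\Lambda$, is called a \emph{maximizer}. Letting the number of trials tend to infinity in Hoeffding (1956, Theorem 4), we also get, for admissible $N$ with mean $\lambda$ and $j\in\N_0$,
\begin{equation}\label{cross}
\P(\Pi\le j)-\P(N\le j)\ \begin{cases}\ge0&\text{if }j\le\lambda-1,\\ \le0&\text{if }j\ge\lambda.\end{cases}
\end{equation}

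Suppose that, for a maximizer, $N_{k,n}$ is the independent sum of an admissible $M$ and two Bernoulli variables with parameters $p_1\ne p_2$ in $[0,1]$. Averaging $p_1$ and $p_2$ adds $\frac14(p_1-p_2)^2\E\Delta^2\psi(M)$ to $\E\psi(N_{k,n})$, where $\Delta$ is the forward difference. Hence
\begin{equation}\label{kkt}
\E\Delta^2\psi(M)\le0.
\end{equation}
For $1\le k<\lambda<n<\infty$, the choices $(p_1,p_2)=(1,\alpha)$ and $(\alpha,0)$ give
\begin{equation}\label{kkt2}
\E\Delta^2\psi(M)\le0,\quad\E\Delta^2\psi(M+1)\le0\qquad\text{for }M\sim k-1+\Bin(n-k-1,\alpha).
\end{equation}

Finally, we need the first passage probabilities of the simple random walk,
\begin{equation}\label{fm}
f_m(j):=\psi_m(j)-\psi_m(j+1)=\tfrac12\big(\R_j(\{m-1\})-\R_j(\{m+1\})\big)=\frac m{j+1}\R_{j+1}(\{m\}).
\end{equation}
They are positive exactly for $j\in\Lambda_m$ with $j\ge m-1$. With $f_m:=0$ at negative arguments,
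\begin{equation}\label{rec}
\big((j+1)^2-m^2\big)f_m(j)=j(j-1)f_m(j-2)\qquad(j\in\N_0).
\end{equation}

\subsection{Remarks}
\subsubsection{}\label{R1}
Fix an integer $\nu\ge2$ and put $s:=12\nu/(3\nu-4)$. Let $\ell=2m$, $\mu=s/m$ and $\lambda=m-1+\mu$. For large $m$, the only maximizer is $(m-1,m-1+\nu)$.

Indeed, $f_m(m-1)=2^{-m}$. For $m\ge4$ and $j\ge m-1$, \eqref{rec} gives $f_m(j+2)\le\frac m4f_m(j)$, with equality at $j=m-1$. So for $k=m-1$ we have, uniformly in $x:=1/(n-k)$,
\[
2^m\big(1-\E\psi_m(N_{k,n})\big)=\mu+\mu^2\Big(\frac s{24}(1-x)(1-2x)-\frac{1-x}2\Big)+O(m^{-3}).
\]
The quadratic has its minimum at $x=1/\nu$. If $k\le m-2$, then $N_{k,n}$ has variance $v\ge\frac13$ and fourth central moment at most $3v^2+v$. So $\P(N_{k,n}>\lambda)$, and with it the left hand side, is bounded away from $0$.

\subsubsection{}\label{R2}
The conclusion of Theorem \ref{T2}(c) fails for $\ell=8$ and $\lambda=6$. Here
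\[
16\big(1-\E\psi_4(N)\big)=\P(N>3)+\P(N>5)+\tfrac78\P(N>7)+\tfrac34\P(N>9)+\dots,
\]
with all coefficients at most $1$. The pairs $(0,\infty)$, $(1,\infty)$, $(5,\infty)$ give $1.7053\ldots$, $1.7040\ldots$, $1.7051\ldots$. Pairs with $n\le7$ give at least $14/(3\e)>1.716$, by \eqref{cross} for $7-N$. Among the pairs $(5,n)$ the best is $(5,\infty)$. Indeed, it minimizes $\sum_{i\ge0}\P(N>5+2i)=\frac12(1+\P(N\text{ even}))$, and by \eqref{cross} for $N-5$ it maximizes $\P(N>j)$ for each $j\ge7$.

\section{Proofs}

\subsection{An inequality for reciprocal moments}\label{L1}
{\sl Let $\lambda\ge3$, $c\ge\max(3,\lambda-\frac32)$ and $N=N_{k,n}$. Suppose that $\alpha\ge\frac12$ or $2(\lambda-k)\le\lambda+c-\frac12$; the latter holds whenever $k\ge1$. Then, for either parity class,
\[
\E\frac1{N^*+c}\le\frac1{\lambda+c},
\]
with strict inequality if $n=\infty$ and $k<\lambda$.}

\medskip{\bf Proof.} Put $L:=\lambda+c\ge6$. First let $\alpha\ge\frac12$. Then $N$ is a sum of independent Bernoulli variables with parameters $p_i\ge\frac12$. Let $N_i$ be this sum without its $i$th term, and put
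\[
g(j):=\frac1{(j+c)(j+c+1)},\qquad D:=\E\frac1{N+c}-\E\frac1{N^*+c}=\E\,g(N)\1_{\{N\notin\Lambda\}}.
\]
As $g(j+1)\ge\frac c{c+2}g(j)$ and $p_i\ge1-p_i$, conditioning on $N_i$ gives $D\ge\frac c{c+2}(1-p_i)\E g(N_i)$. Since $c^2\ge2c+3\ge2\lambda$, it follows that
\[
\E\frac L{N+c}-1=\sum_ip_i(1-p_i)\E g(N_i)\le\lambda\Big(1+\frac2c\Big)D\le LD,
\]
which is the claim.

Now let $\alpha<\frac12$ and $\mu:=\lambda-k$. Then $|\E x^N|\le|x|^{\lambda-\mu}\e^{-\mu(1-x)}$ for $|x|\le1$. Also $2\E x^{N^*}=(1+x)\E x^N\pm(1-x)\E(-x)^N$. Hence
\[
\E\frac L{N^*+c}\le U(\mu):=\frac L2\int_0^1x^{L-\mu-1}\big((1+x)\e^{-\mu(1-x)}+(1-x)\e^{-\mu(1+x)}\big)\dd x.
\]
The function $U$ is convex with $U(0)=1$, so it suffices to show $U(\mu)<1$ for $\mu=\frac L2-\frac14$. For this $\mu$, the function $w(x):=x^{L-\mu-1}\e^{-\mu(1-x)}$ satisfies $w(x)\ge x^{L-1}$ and $(xw)'=\big(\frac L2(1+x)+\frac14(1-x)\big)w$. In the second term of $U$ we use $x^{L-\mu-1}\le x^{\mu-1}$ and integrate exactly. This gives
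\[
U(\mu)\le1-\frac1{4L(L+1)}+\frac L{2\mu}\e^{-2\mu}.
\]
It remains to note that $4L^2(L+1)<(L-\frac12)\e^{L-1/2}$. This is true for $L=6$, and for $L\ge6$ the right hand side has the larger logarithmic derivative.\Halmos

\subsection{A comparison function}\label{comp}
Let $m\ge2$, $\Lambda=\Lambda_m$ and $\kappa\ge m^2$. Let $j_0$ be the largest element of $\Lambda$ with $(j_0+1)^2\le\kappa$. Let $f$ vanish off $\{j_0,j_0+2,\dots\}$, with $f(j_0):=f_m(j_0)$ and
\begin{equation}\label{reck}
\big((j+1)^2-\kappa\big)f(j)=j(j-1)f(j-2)\qquad(j>j_0).
\end{equation}
Then $f$ is bounded. Put $\phi(j):=-\sum_{i<j}f(i)$, so that $\phi(j)=\phi(j^*)$. If $\kappa=m^2$, then $\phi=\psi_m-1$.

Let $\lambda\ge j_0$, and let $a\in\Lambda$ satisfy $a\le\lambda<b:=a+2$. For $c\ge3$ put
\[
h_c:=\phi(a)-\frac{(\lambda-a)(b+c)}{2(\lambda+c)}f(a),\qquad\beta_c:=\frac{(a+c)(b+c)}{2(\lambda+c)}f(a),\qquad s_c(j):=(j+c)\big(h_c-\phi(j)\big).
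\]
Then $h_c$ is nondecreasing in $c$, $\beta_c>0$, and $s_c(j)=\beta_c(j-\lambda)$ for $j\in\{a,b\}$. For $t\in\Lambda$ with $t\ge2$, let
\begin{align*}
s_c''(t)&:=s_c(t+2)-2s_c(t)+s_c(t-2)=(t+c+2)f(t)-(t+c-2)f(t-2),\\
q_c(t)&:=t(t-1)(t+c+2)-\big((t+1)^2-\kappa\big)(t+c-2)\\
&\phantom{:}=(t-c)(t-c+2)+(\kappa-1-c)(t+c-2).
\end{align*}
By the definition of $f$,
\begin{equation}\label{sq}
s_c''(t)\le\frac{f(t)}{t(t-1)}\,q_c(t),
\end{equation}
with equality for $t>j_0$, while $s_c''(t)\ge0$ for $t\le j_0$. So if $q_c\ge0$ on $\Lambda$, then $s_c$ is convex on $\Lambda\cap\N_0$, and there $s_c(j)\ge\beta_c(j-\lambda)$. In that case
\begin{equation}\label{major}
\phi(j)\le h_c+\beta_c\Big(\frac{\lambda+c}{j^*+c}-1\Big)\qquad(j\in\N_0).
\end{equation}

\subsection{Lemma}\label{L2}
{\sl In the setting of \ref{comp}, let $\kappa=\lambda\ge m^2$. Then $\E\phi(\Pi)>h_\lambda$.}

\medskip{\bf Proof.} Let $\pi_j:=\P(\Pi=j)$, and let $j$ and $t$ run through $\Lambda\cap\N_0$. We have
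\begin{equation}\label{round}
\P(\Pi^*=j)=\pi_j\,\frac{j+\lambda}\lambda,\qquad\sum_j\pi_j(j-\lambda)=\pm\lambda\e^{-2\lambda}.
\end{equation}
Put $K_t:=\sum_{i\ge1}i\pi_{t-2i}$ for $t\le a$ and $K_t:=\sum_{i\ge1}i\pi_{t+2i}$ for $t\ge b$. Put $w_t:=K_tf(t)/(t(t-1))$ for $t\ge2$, and $w_t:=0$ otherwise. Taylor's formula on $\Lambda$ reads
\[
s_\lambda(j)=\beta_\lambda(j-\lambda)+\sum_{2\le t\le a}\frac{(t-j)_+}2s_\lambda''(t)+\sum_{t\ge b}\frac{(j-t)_+}2s_\lambda''(t).
\]
With \eqref{sq} and \eqref{round}, it yields
\begin{equation}\label{tay}
\lambda\big(h_\lambda-\E\phi(\Pi)\big)=\sum_j\pi_js_\lambda(j)\le\beta_\lambda\lambda\e^{-2\lambda}+\sum_tw_tq(t),
\end{equation}
where $q(t):=q_\lambda(t)=(t-\lambda)^2+(t-\lambda)+2-2\lambda$.

\medskip{\sc The terms with $t\le a$.} Write $d:=\lambda-t$. For $t\ge4$ we have $K_{t-2}\le(t-2)(t-3)\lambda^{-2}K_t$. By \eqref{reck}, therefore,
\[
w_{t-2}\le\big((t+1)^2-\lambda\big)_+\lambda^{-2}w_t\qquad(2\le t\le a).
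\]
If $2\le t\le a-2$, then $d\ge2$ and $(t+1)^2-\lambda\le\lambda t$, so that
\[
w_tq(t)+\lambda d\,w_{t-2}\le(\lambda-1)(d-2)w_t\le\lambda(d-2)w_t.
\]
If $t=a$, then $0\le d<2$ and $(a+1)^2>\lambda\ge4$, so that
\[
w_aq(a)+\lambda d\,w_{a-2}\le\Big(2-d^2-(2-d)\lambda+\frac{d(1-d)^2}\lambda\Big)w_a\le\Big(-(2-d)^2-\frac32\Big)w_a.
\]
These inequalities telescope to $\sum_{t\le a}w_tq(t)\le-\frac32w_a$.

\medskip{\sc The terms with $t\ge b$.} Here $K_{t+2}\le\lambda^2K_t/((t+3)(t+4))$ and $(t+3)^2-\lambda\ge(t+2)(t+3)$. Further,
\[
\frac{(t+3)^2(t+4)}{t(t-1)}\ge t+11+\frac{44}{t-1}\ge\max(25,\lambda+11).
\]
Hence
\[
(t+2)w_{t+2}\le\frac{\lambda^2}{\max(25,\lambda+11)}\,w_t\le\Theta w_t,\qquad\Theta:=\max(1,\lambda-4),
\]
where the last step is checked separately for $\lambda\le5$, $5\le\lambda\le20$ and $\lambda\ge20$. We have $q(b)+2\Theta\le0$ and $b+1+\Theta\le2\lambda$. For $\lambda\ge5$ this follows from $b\le\lambda+2$, and for $\lambda<5$ from $m=2$ and $b=5$. Thus
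\[
q(t)+(t+2-b)\Theta=q(b)+2\Theta+(t-b)(t+b+1+\Theta-2\lambda)\le(t-b)t.
\]
So $w_tq(t)\le(t-b)tw_t-(t+2-b)(t+2)w_{t+2}$, and $\sum_{t\ge b}w_tq(t)\le0$.

\medskip
Finally, $3\le a\le\lambda$ gives $w_a\ge\pi_af(a)/\lambda^2\ge\lambda\e^{-\lambda}f(a)/6$ and $\beta_\lambda\le(\lambda+1)f(a)$. So the right hand side of \eqref{tay} is at most $\lambda\e^{-\lambda}f(a)\big((\lambda+1)\e^{-\lambda}-\frac14\big)<0$.\Halmos

\subsection{Lemma}\label{L3}
{\sl If $\ell=2m$ and $m^2\le2\lambda\le n<\infty$, then $(0,n)$ is not a maximizer.}

\medskip{\bf Proof.} Put $N:=N_{0,n}$, $Y:=N-\lambda$ and $\omega:=\lambda/(n-\lambda)\le1$. By \eqref{rec} and a shift of the summation index,
\[
\E\big((N+1)^2-m^2\big)f_m(N)=\omega^2\,\E(n-N)(n-N-1)f_m(N).
\]
This can be rewritten as
\[
\E\Big((1-\omega^2)Y^2+(2\lambda+2+2\lambda\omega-\omega^2)Y+2\lambda+1+\lambda\omega-m^2\Big)f_m(N)=0.
\]
As $\E f_m(N)>0$, we get $\E Yf_m(N)<0$. But $\E Yf_m(N)=-\lambda(1-\alpha)\E\Delta^2\psi_m(M)$ with $M\sim\Bin(n-1,\alpha)$. So \eqref{kkt} is violated.\Halmos

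\subsection{Proof of Theorem \ref{T1}}
(a) In \ref{comp}, take $\kappa=\lambda$ and $c=\max(3,\lambda-\frac32)$. If $\lambda\ge\frac92$, then $q_c(t)=(t-c)^2+\frac52(t-c)+c-1>0$. Otherwise $m=2$, every $t\in\Lambda$ is odd, and $q_c(t)=(t-3)(t-1)+(\lambda-4)(t+1)\ge0$. So \eqref{major} holds.

Let $N=N_{k,n}$ with $k\ge1$ or $\alpha\ge\frac12$. Then \eqref{major}, \ref{L1} and Lemma \ref{L2} give
\[
\E\phi(N)\le h_c\le h_\lambda<\E\phi(\Pi).
\]
We pass to $\psi_m$ by the usual single crossing argument. Let $D_j$ be the difference in \eqref{cross}, and let $\sigma:=f_m(a)/f(a)>0$. By \eqref{rec} and \eqref{reck}, $f_m/f$ is nonincreasing on the support of $f$. Hence $(f_m(j)-\sigma f(j))D_j\ge0$ for all $j\in\Lambda\cap\N_0$, and
\[
\E\psi_m(\Pi)-\E\psi_m(N)=\sum_jf_m(j)D_j\ge\sigma\sum_jf(j)D_j=\sigma\big(\E\phi(\Pi)-\E\phi(N)\big)>0.
\]
Lemma \ref{L3} excludes the pairs $(0,n)$ with $2\lambda<n<\infty$. Thus $(0,\infty)$ is the only maximizer. By Hoeffding's theorem, no $p$ attains its value $H_m(\lambda)$.

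(b) The case $\lambda=m-1$ is trivial, as $\psi_m(m-1)=1$. Otherwise $\lambda\ge3$. The value $\psi_m(\lambda)$ is attained at $p=(1,\dots,1)$. Take $\kappa=m^2$ and $c=m^2-1\in\Lambda$. Then $a=\lambda$, $h_c=\psi_m(\lambda)-1$, and $q_c(t)=(t-c)(t-c+2)\ge0$ on $\Lambda$. If $\lambda<c$, then \ref{L1} applies to every pair, and \eqref{major} proves the claim.

If $\lambda=c$, the same argument and Lemma \ref{L3} leave only $\E\phi(\Pi)<h_c$ to be shown. By \eqref{round},
\[
\E\frac{2\lambda}{\Pi^*+\lambda}-1=2\P(\Pi\in\Lambda)-1=(-1)^{m+1}\e^{-2\lambda}.
\]
This settles even $m$. For odd $m$ we have $\phi(0)=\phi(2)$, so at $j=0$ the two sides of \eqref{major} differ by at least $4\beta_c/(\lambda+2)$. Hence $\E\phi(\Pi)\le h_c+\beta_c\big(\e^{-2\lambda}-4\e^{-\lambda}/(\lambda+2)\big)<h_c$.\Halmos

\subsection{Proof of Corollary \ref{C1}}
By Mattner (2008, Theorem 2.4), the maximum of $\P(\sum X_j\in A)$ over all such spaces, sets and vectors with $\P(\|X_j\|\ge t)\ge p_j$ for each $j$ is $\Q_p(\{1-m,\dots,m\})$. Choose $p$ with $|p|=\lambda$ and apply Theorem \ref{T1}.\Halmos

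\subsection{Proof of Theorem \ref{T2}(a)}
Write $\langle u(x)\rangle:=\frac1\pi\int_0^\pi u(\cos t)\dd t$. For $\Lambda=\epsilon+2\Z$ with $\epsilon\in\{0,1\}$, Fourier inversion gives $\psi(i)=\langle x^{i+\epsilon}\rangle$. On $\Lambda$ this equals $\psi_1(i)$.

We begin with a lower bound for $\lambda\ge3$. Let $j$ be an integer nearest to $\lambda$, put $\theta:=|\lambda-j|$, and take $\Lambda\ni j$. If $j\le\lambda$, the pair $(j,\infty)$ has value at least $\e^{-\theta}(1+\frac5{12}\theta^2)\psi_1(j)$, since $\psi_1(j+2)\ge\frac56\psi_1(j)$. If $j>\lambda$, then $j\ge4$, and $(0,j)$ has value at least $\P(N_{0,j}\in\Lambda)\psi_1(j)\ge\frac12\big(1+(1-\frac\theta2)^4\big)\psi_1(j)$. Both factors decrease in $\theta$. Thus
\begin{equation}\label{low}
\frac{G_1(\lambda)}{\psi_1(j)}\ge\begin{cases}0.71&\text{if }\theta\le\frac38,\\0.658&\text{if }\theta>\frac38,\end{cases}\qquad\qquad\sqrt\lambda\,\psi_1(j)>0.649.
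\end{equation}
For the last inequality, use $\psi_1(3)=\frac38$ and $\psi_1(5)=\frac5{16}$, and note that along the odd integers $\psi_1(j+1)=\psi_1(j)$ and $\sqrt{j-1/2}\,\psi_1(j)$ increases.

Now consider a maximizer that is not one of the three pairs in \eqref{three}. Put $\bar\alpha:=1-\alpha$ and $z:=\bar\alpha+\alpha x$.

\medskip{\sc Case 1: $k\ge1$ and $n<\infty$.} With $\nu:=n-k$ and $i:=k+\epsilon-1$, \eqref{kkt2} reads
\[
\langle x^i(1-x)^2z^{\nu-1}\rangle\le0,\qquad\langle x^{i+1}(1-x)^2z^{\nu-1}\rangle\le0.
\]
One of $i$ and $i+1$ is even, so $z^{\nu-1}$ takes negative values. Thus $\nu$ is even and $\alpha>\frac12$. The two inequalities combine to $\langle x^i(1-x)^2z^\nu\rangle\le0$, so $i$ is odd.

For $0<x<1$ we have $\frac{\bar\alpha-\alpha x}{\bar\alpha+\alpha x}<\frac{1-x}{1+x}<1$. If $\nu\ge4$, pairing $x$ with $-x$ therefore contradicts the first inequality. If $\nu=2$, put $\varrho:=\langle x^{i+3}\rangle/\langle x^{i+1}\rangle<1$. The inequalities become $\alpha(1+\varrho)\le2\bar\alpha$ and $\bar\alpha(1+\varrho)\le2\alpha\varrho$. They imply $(1+\varrho)^2\le4\varrho$, which is false.

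\medskip{\sc Case 2: $1\le k\le\lambda-1$ and $n=\infty$.} With $\mu:=\lambda-k$, the value is $\langle x^{k+\epsilon}\e^{-\mu(1-x)}\rangle$. By \eqref{kkt} with $M=N_{k,\infty}-1$, the number $k+\epsilon$ is even. If $k$ were odd, the pair $(k+1,\infty)$ with $\epsilon=0$ would be better. So $k$ is even and $\epsilon=0$. Strict convexity of $k\mapsto\langle|x|^k\e^{-(\lambda-k)(1-x)}\rangle$ forces $\mu<2$.

Hence $\lambda\ge3$ and $\psi_1(j)=\psi_1(k+2)\ge\frac34\psi_1(k)$. So the value is at most $\e^{-\mu}(\cosh\mu+\frac13)\psi_1(j)$. As $\mu\ge1+\theta$, the factor is below $0.70$, and below $0.62$ if $\theta>\frac38$. This contradicts \eqref{low}.

\medskip{\sc Case 3: $k=0$ and $\lambda+1\le n<\infty$.} The value is at most $\langle|z|^n\rangle$. If $\alpha\le\frac12$, then $|z|^n<\e^{-\lambda(1-x)}$ for $x<1$, and $(0,\infty)$ is better. So $n<2\lambda$. For $x=\cos t$ we have $z\le(\cos\frac t2)^{4\alpha}\le\e^{-\alpha t^2/2}$. Where $z<0$, we have $|z|\le(2\alpha-1)|x|\le(2\alpha-1)\e^{-(\pi-t)^2/2}$. Since $(2\pi)^{-1/2}<0.399$, we get
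\begin{equation}\label{up}
\sqrt\lambda\,G_1(\lambda)\le0.399\big(1+(2\alpha-1)^n\big).
\end{equation}
If $\lambda\ge3$, then $(2\alpha-1)^n\le\e^{-2(n-\lambda)}\le\e^{-2-2\theta}$. So the right hand side is below $0.454$, and below $0.425$ if $\theta>\frac38$. This contradicts \eqref{low}.

If $2<\lambda<3$, then $n\in\{4,5\}$, and \eqref{up} gives the bound $0.424$. But with $\mu=\lambda-2$, the pair $(2,\infty)$ gives $\sqrt\lambda\,G_1(\lambda)\ge\sqrt{2+\mu}\,\e^{-\mu}(\frac12+\frac3{16}\mu^2)$. This decreases on $[0,1]$ to a value above $0.43$.

If $\lambda\le2$, then $n=3$ and $\lambda>\frac32$, and \eqref{up} gives the bound $0.414$. But the pair $(0,2)$ gives $\sqrt\lambda\,G_1(\lambda)\ge\sqrt{3/2}\cdot\frac{11}{32}>0.42$.\Halmos

\subsection{Proof of Theorem \ref{T2}(b)}
Consider any sequence of $(\ell,\lambda)$ with $\lambda/\ell\to\infty$, and a maximizer for each term. It suffices to show that along a subsequence the maximizers are among the asserted pairs. We pass to subsequences freely. In particular, let the parity of $\ell$ be fixed, let $m^2/\lambda\to y^2\in[0,\infty]$, and put $\gamma:=(3-y^2)/4$.

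An admissible $N$ has variance $v\le\E N$. Multiplying the bounds for its summands gives
\begin{equation}\label{mgf}
\E\e^{u(N-\E N)}\le\exp\big(v(\e^{|u|}-1-|u|)\big),\qquad|\E x^N|\le\e^{-v(1-x)}\quad(|x|\le1).
\end{equation}
In particular $|\E\chi(N)|\le\e^{-2v}$. Treating one summand at a time, we also get $|\E(N-\E N)\chi(N)|\le2v\e^{1/2-2v}\le1$. Call a sequence of admissible $N$ \emph{narrow} if $\E N-\lambda$ and $v$ are bounded.

\medskip{\sc Step 1: linearization of $\psi_m$.} Let $a\in\Lambda_m$ with $a\le\lambda<a+2$. With $j^*$ referring to $\Lambda_m$, put
\[
F_m:=f_m(a)/2,\qquad r_m(j):=\psi_m(j)-\psi_m(a)+F_m(j^*-a).
\]
We claim that
\begin{align}
\E|r_m(N)|&=o(F_m)&&\text{if $N$ is narrow,}\label{r1}\\
\E\,r_m(N)_+&\le F_m\big(\gamma_+v/\lambda+o(1)\big)&&\text{if }\E N=\lambda,\label{r2}\\
\E\,r_m(N)&=F_m\big(\gamma v/\lambda+o(1)\big)&&\text{if }\E N=\lambda\text{ and }\gamma\ge0.\label{r3}
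\end{align}
By \eqref{rec}, the ratio $f_m(t-2)/f_m(t)$ is at most $(1+2/t)^2$ for $t\ge2$, and it tends to $1$ uniformly in $t\ge\lambda/2$. So $f_m(a+i)/f_m(a)\to1$ for fixed even $i$, and eventually $f_m(j)\le2^{|j-a|}f_m(a)$ for all $j$. Since $\E4^{|N-\lambda|}$ is bounded for narrow $N$, \eqref{r1} follows.

The same ratio bound gives $f_m(j)\le(a+2)^2f_m(a)$ for $j\le a$, and hence $r_m(j)_+=O(\lambda^3+j)F_m$. If $\gamma\ge0$, then $F_m\asymp m\lambda^{-3/2}$ by Stirling's formula, so this estimate also holds for $|r_m(j)|$. By \eqref{mgf}, the event $|N-\lambda|>\lambda^{3/5}$ therefore contributes $o(F_m)$ to \eqref{r2} and \eqref{r3}.

On $\Lambda_m$, the function $r_m$ vanishes at $a$ and $a+2$ and has second differences $f_m(t)(3t+1-m^2)/(t(t-1))$. In the range $|j-\lambda|\le\lambda^{3/5}$ it is thus nonpositive if $\gamma<0$. If $\gamma\ge0$, then in this range $f_m(t-2)/f_m(t)=1+O(1/\lambda)$, so $f_m(t)\sim f_m(a)$, and uniformly
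\[
r_m(j)=F_m\big(\gamma+o(1)\big)(j^*-a)(j^*-a-2)/\lambda.
\]
This proves \eqref{r2} and \eqref{r3}.

\medskip{\sc Step 2: expansion of $\E\psi(N)$.} Put $\gamma':=\gamma_+$ for even $\ell$, and $\gamma':=0$ for odd $\ell$. There are an affine function $L$ and a number $F>0$, neither depending on the choice of $\Lambda$, such that
\begin{align}
\E\psi(N)&=L(\E N)+F\big(\E\chi(N)+o(1)\big)&&\text{if $N$ is narrow,}\label{e1}\\
\E\psi(N)&\le L(\lambda)+F\big(\E\chi(N)+2\gamma'v/\lambda+o(1)\big)&&\text{if }\E N=\lambda,\label{e2}
\end{align}
with equality in \eqref{e2} if $\gamma'>0$. For even $\ell$ this is Step 1 with $F=F_m/2$, because $j^*=j+\frac12-\frac12\chi(j)$.

For odd $\ell$, let $g(j):=\frac12(\psi_m-\psi_{m-1})(j)=\frac12\R_j(\{m-1,m\})$. Take $F:=g(a)$ and the constant $L:=\frac12(\psi_m+\psi_{m-1})(a)$. We use Step 1 for both $i=m$ and $i=m-1$, with $F_0=r_0=0$. For $j=\lambda+O(1)$ we have $g(j+1)/g(j)=1+O(m/\lambda)$. So \eqref{fm} gives $F_i=O(mF/\lambda)=o(F)$. Now insert
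\[
\psi_i(j)=\psi_i(a)-F_i\big(j-\lambda+O(1)\big)+r_i(j)
\]
into the definition of $\psi$. As $\E(N-\lambda)\1_\Lambda(N)$ is bounded, \eqref{r1} and \eqref{r2} give the claim.

\medskip{\sc Step 3: the maximizers.} Let $\delta:=\min(\lambda-\lambda_-,\lambda_+-\lambda)\le1$. The pairs $(\lambda_-,\infty)$ and $(0,\lambda_+)$ give narrow sequences. So by \eqref{e1},
\begin{equation}\label{e3}
G_\ell(\lambda)\ge L(\lambda)+F\big(\e^{-2\delta}+o(1)\big).
\end{equation}
Let $N=N_{k,n}$ belong to the maximizer.

Suppose that $v\to\infty$. Then \eqref{e2} and \eqref{e3} force $\gamma'>0$, so $\ell$ is even and $y^2<3$. Comparison with $\Pi$ in \eqref{e2} gives $v/\lambda\to1$. If $(k,n)\ne(0,\infty)$, remove from $N$ a Bernoulli summand with positive parameter, and call the rest $M$. By \eqref{fm} and Fourier inversion,
\[
\frac{\lambda^{5/2}}m\E\Delta^2\psi_m(M)=\frac{\lambda^{5/2}}{\pi m}\int_0^\pi\E(\cos t)^M\,(1-\cos t)\sin t\,\sin mt\dd t\ \longrightarrow\ \frac{(3-y^2)\e^{-y^2/2}}{2\sqrt{2\pi}}.
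\]
For the limit, substitute $t=s/\sqrt\lambda$ and use \eqref{mgf} for domination. The limit is positive, contrary to \eqref{kkt}. Hence $(k,n)=(0,\infty)$.

Suppose that $v$ is bounded. Then \eqref{e1} and \eqref{e3} give
\begin{equation}\label{e4}
\E\chi(N)\ge\e^{-2\delta}+o(1).
\end{equation}
If $k\ge1$ and $n<\infty$, take $M$ from \eqref{kkt2}. By \eqref{e1}, the two expectations there equal $4F(\pm\E\chi(M)+o(1))$. Hence $|\E\chi(N)|\le|\E\chi(M)|\to0$, contrary to \eqref{e4}.

If $n=\infty$, then $\E\chi(N)=\chi(k)\e^{-2(\lambda-k)}$. So $k\in\Lambda$ and $\lambda-k\le\delta+o(1)$, which means $k=\lambda_-$. If $k=0$ and $n<\infty$, then $n-\lambda$ is bounded and $\E\chi(N)=\chi(n)\e^{-2(n-\lambda)}+o(1)$. In the same way, $n=\lambda_+$.\Halmos

\subsection{Proof of Theorem \ref{T2}(c)}
Suppose that the claim fails along a sequence with $\lambda\to\infty$. The maximizers then satisfy $k\le\lambda-2$ and $n\ge\lambda+2$. Put $b:=\lceil\lambda\rceil$. If $\lambda\le m-1$, the pair $(b-1,b)$ has value $1$. So $\lambda>m-1$, and by (b) we may assume $m/\lambda\to\xi\in\,]0,1]$.

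Put $N:=N_{k,n}$, $\tau:=1-\psi$ and $T:=\tau(b-1)+\tau(b)>0$. Comparison with the pair $(b-1,b)$ gives
\begin{equation}\label{T}
\E\tau(N)\le T.
\end{equation}
On each parity class, $\tau(j)=\sum_{t<j}f_i(t)$ for some $i\in\{m-1,m\}$, so $\tau$ is nondecreasing there. The ratio $f_i(t-2)/f_i(t)=1-(i^2-3t-1)/(t(t-1))$ increases in $t\le\lambda+O(1)$, and it tends to $1-\xi^2<1$ for $t=\lambda+O(1)$. Consequently
\begin{equation}\label{geo}
\tau(j-2)=\big(1-\xi^2+o(1)\big)\tau(j)\qquad(j=\lambda+O(1)).
\end{equation}

Suppose that both $\lambda-k$ and $n-\lambda$ tend to infinity. Then so does the variance of $N$. By the central limit theorem and unimodality, for fixed $K$ the probability that $N$ exceeds $b+K$ and has a given parity tends to $\frac14$. For large $K$, \eqref{geo} then contradicts \eqref{T}.

Hence we may assume $\lambda-b\to\theta$, $k-b\to u$ and $n-b\to w$, where $-\infty\le u\le\theta-2$ and $2\le w\le\infty$, and at least one of $u,w$ is finite. Then $N-b$ converges in law to a variable $Z_{u,w}$ with mean $\theta$ and support $[u,w]\cap\Z$. Its law is a shifted binomial, a shifted Poisson or a shifted reflected Poisson law. It charges $1$ and $2$, so \eqref{T} and \eqref{geo} exclude $\xi=1$.

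Put $\varrho:=(1-\xi^2)^{-1/2}>1$. By \eqref{geo}, along a subsequence $\tau(b+j)/T\to\varrho^j(A+B(-1)^j)$ for every $j\in\Z$, where $A\ge|B|$ and $A>0$. Fatou's lemma gives
\[
\liminf\frac{\E\tau(N)}T\ge V(u,w):=\big(A+BX(u,w)\big)\,\E\varrho^{Z_{u,w}},\qquad X(u,w):=\frac{\E(-\varrho)^{Z_{u,w}}}{\E\varrho^{Z_{u,w}}}.
\]
Here $A+BX(u,w)>0$, since $|X(u,w)|<1$. With $\omega:=(\theta-u)/(w-\theta)\in[0,\infty]$,
\[
X(u,w)=(-1)^u\Big(\frac{1-\varrho\omega}{1+\varrho\omega}\Big)^{w-u}=(-1)^w\Big(\frac{\varrho\omega-1}{\varrho\omega+1}\Big)^{w-u}.
\]
This is to be read as $(-1)^u\e^{-2\varrho(\theta-u)}$ if $w=\infty$, and as $(-1)^w\e^{-2(w-\theta)/\varrho}$ if $u=-\infty$.

If $\varrho\omega\le1$, raise $u$ by $1$ or $2$. Otherwise lower $w$ by $1$ or $2$. In both cases $|X|$ does not decrease, and the step can be chosen so that $BX\le0$ afterwards. Thus $A+BX$ does not increase. On the other hand, $\E\varrho^Z$ strictly decreases. For finite $u$ and $w$, this follows from the inequality of arithmetic and geometric means applied to $\prod(1+p_i(\varrho-1))$. In the other cases it follows from $x<\e^{x-1}$ for $x=\varrho^{\pm1}$.

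So $V(u',w')<V(u,w)$ for the new end points $u'\le\theta\le w'$. By continuity we may replace an infinite end point by a distant finite one. Then $(b+u',b+w')$ is eventually a pair, because $k\le\lambda-2$ and $n\ge\lambda+2$. For this pair, $\E\tau(N_{b+u',b+w'})/T\to V(u',w')$. This contradicts the choice of $(k,n)$ as a maximizer.\Halmos

\section*{References}
{\footnotesize
\begin{description}
\item[\sc Baillon, J.-B., Cominetti, R. \& Vaisman, J. (2016).] A sharp uniform bound for the distribution of sums of Bernoulli trials. {\it Combin.\ Probab.\ Comput.} {\bf 25}, 352--361.
\item[\sc Erd\H os, P. (1945).] On a lemma of Littlewood and Offord. {\it Bull.\ Amer.\ Math.\ Soc.} {\bf 51}, 898--902.
\item[\sc Hoeffding, W. (1956).] On the distribution of the number of successes in independent trials. {\it Ann.\ Math.\ Statist.} {\bf 27}, 713--721.
\item[\sc Ju\v skevi\v cius, T. (2022).] The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe. arXiv:2201.09861.
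\item[\sc Kanter, M. (1976).] Probability inequalities for convex sets and multidimensional concentration functions. {\it J.\ Multivariate Anal.} {\bf 6}, 222--236.
\item[\sc Kleitman, D. (1970).] On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors. {\it Advances in Math.} {\bf 5}, 155--157.
\item[\sc Mattner, L. (2008).] Lower bounds for tails of sums of independent symmetric random variables. {\it Teor.\ Veroyatnost.\ i Primenen.} {\bf 53}, 397--403. Numbering as in arXiv:math/0609200.
\item[\sc Mattner, L. \& Roos, B. (2007).] A shorter proof of Kanter's Bessel function concentration bound. {\it Probab.\ Theory Related Fields} {\bf 139}, 191--205. Numbering as in arXiv:math/0603522.
\end{description}}
\end{document}
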